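\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\dm}{\tfrac{\delta}{\delta m}}
\newcommand{\bi}{\mathbf{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Moderate deviations for multiscale particle systems]{A short proof of
moderate deviations for fully coupled multiscale weakly interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

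\begin{document}

\begin{abstract}
Bezemek and Spiliopoulos proved a moderate deviations principle for the empirical
measure of a fully coupled slow-fast system of weakly interacting diffusions. We give
a short, self-contained proof of their theorem. A perturbed test function shows that
the fluctuation process solves a linear equation with random coefficients, forced by a
martingale and a small remainder. An energy estimate, applied path by path, bounds the
fluctuations by the forcing, and the G\"artner--Ellis theorem then gives the rate
function. The argument needs no controlled system, no coupling with independent
particles and no rate of homogenization for McKean--Vlasov equations. It uses fewer
hypotheses than the original proof and gives the result in a finer topology.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the moderate deviations principle (MDP) of Bezemek
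and Spiliopoulos \cite[Theorem 3.2]{BS} for the particle system
\begin{equation}\label{eq:system}
\begin{aligned}
dX^i_t&=\Big[\frac1\epsilon b(i)+c(i)\Big]dt+\sigma(i)\,dW^i_t,\\
dY^i_t&=\Big[\frac1{\epsilon^2}f(i)+\frac1\epsilon g(i)\Big]dt
+\frac1\epsilon\big[\tau_1(i)\,dW^i_t+\tau_2(i)\,dB^i_t\big],
\qquad (X^i_0,Y^i_0)=(\eta^x,\eta^y)\in\R^2 .
\end{aligned}
\end{equation}
Here $i=1,\dots,N$ and $t\in[0,T]$, the process $\mathbf W=(W^i,B^i)_{i\le N}$ is a
standard Brownian motion in $\R^{2N}$, and $(i)$ abbreviates $(X^i_t,Y^i_t,\mu^N_t)$,
where $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$. Let $\nu_t$ be the law at time $t$ of the
homogenized McKean--Vlasov equation \eqref{eq:LLN}. The MDP is a large deviations
principle (LDP) with speed $a^{-2}$ for
\[
Z^N_t=k\,(\mu^N_t-\nu_t),\qquad k=a\sqrt N,
\]
where $\epsilon=\epsilon(N)\in(0,1]$ and $a=a(N)>0$ satisfy
\begin{equation}\label{eq:scaling}
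a\to0,\qquad k\to\infty,\qquad k\epsilon\to0\qquad\text{as }N\to\infty .
\end{equation}
Remark \ref{rem:scaling} compares \eqref{eq:scaling} with the scaling in \cite{BS}.

For interacting diffusions with a single time scale, large deviations go back to
Dawson and G\"artner \cite{DG}, and the MDP is due to Budhiraja and Wu \cite{BW}. For
\eqref{eq:system}, the only proof we know of is that of \cite{BS}. Like \cite{BW}, it
uses the weak convergence method, and its hardest step is tightness for a controlled
version of $Z^N$. The controlled particles are coupled to independent slow-fast
McKean--Vlasov processes. These are compared with the homogenized limit through the
main theorem of a companion paper \cite{BS2}, which in turn rests on regularity theory
for a Cauchy problem on Wasserstein space. Separate arguments then give the two Laplace
bounds and the compactness of level sets.

Three observations make these steps unnecessary. First, $Z^N$ solves
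\begin{equation}\label{eq:forced}
Z^N_t=\int_0^t\bar L^*_{\nu_s,\mu^N_s}Z^N_s\,ds+M^N_t+R^N_t ,
\end{equation}
where $M^N$ is a martingale of size $a$ and $R^N$ is small. The operator is random, but
it obeys an energy inequality with a deterministic constant. Gronwall's lemma therefore
bounds $Z^N$ by $M^N+R^N$ path by path. This replaces both the coupling and the
companion paper.

Second, the functionals $Z\mapsto\langle Z_t,\phi\rangle-\int_0^t\langle
Z_s,\bar L_{\nu_s,\nu_s}\phi\rangle ds$ separate paths, by the same energy inequality.
Evaluated at $Z^N$, they are close to real martingales with nearly deterministic
quadratic variation. So the finite-dimensional G\"artner--Ellis theorem suffices to
identify the LDP, and the limiting equation never has to be solved.

Third, the nonlinear drift is Lipschitz in a negative Sobolev norm. Its directional
derivatives are then enough to linearize it, and we need neither moments of the slow
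particles nor Wasserstein convergence of $\mu^N$.

As a by-product, assumptions A10--A12 of \cite{BS} and the lower bound imposed there on
$k$ can be dropped. The LDP also holds in the smaller space on which \cite{BS} obtains
only the Laplace limit, without compactness of level sets.

The individual tools are not new. The correctors, including the two-particle corrector
$\chi$, and the operator $\bar L_{\nu,\mu}$ are taken from \cite{BS}. Perturbed test
functions go back to \cite{PSV}; see \cite{FK} for their use in large deviations. The
energy inequality is that of Kurtz and Xiong \cite{KX}. It is applied in \cite{BW,BS}
to the limiting equation, whereas we also apply it before the limit. Bechtold and
Coppini \cite{BC} treat the empirical measure pathwise, as a solution of a perturbed
McKean--Vlasov equation, to prove a law of large numbers. Deriving moderate deviations
from a Poisson equation and a stochastic exponential is the method of \cite{Pu,LS,GL}.
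Linearizing by Hadamard differentiability is the delta method of Gao and Zhao
\cite{GZ}. The duality that identifies the rate function is as in \cite{DG} and
\cite[Section 4]{BS}. We invoke no theorem from these works. Apart from textbook
results, everything is proved below.

Section \ref{sec:notation} lists the assumptions and Section \ref{sec:main} states the
theorem. Section \ref{sec:overview} records the general facts that we use and
introduces $\bar L_{\nu,\mu}$. Section \ref{sec:ergodic} removes the fast variables,
Section \ref{sec:tight} proves exponential tightness, and Section \ref{sec:limit}
identifies the limit. The proof ends in Section \ref{sec:proof}, and Section
\ref{sec:conclusions} concludes.

\section{Notation, Topologies, and Assumptions}\label{sec:notation}

Constants $C,\kappa>0$ may change from line to line. They are deterministic and do not
depend on $N$. They depend on a test function only when a subscript says so. We write
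$[m]$ for the quadratic variation of $m$.

Let $\omega_n(x)=(1+x^2)^n$ and
\[
\|\phi\|_n^2=\sum_{l=0}^n\|\omega_n\phi^{(l)}\|_{L^2(\R)}^2,\qquad
|\phi|_n=\sum_{l=0}^n\sup_x|\phi^{(l)}(x)| .
\]
As in \cite{BS}, $\mc S_n$ is the completion of the Schwartz space, or equivalently of
$C_c^\infty(\R)$, under $\|\cdot\|_n$, and $(\mc S_{-n},\|\cdot\|_{-n})$ is its dual.
Each derivative of $\omega_n^{\pm1}$ is bounded by a multiple of $\omega_n^{\pm1}$, so
$\|\phi\|_n$ is equivalent to the Sobolev norm $\|\omega_n\phi\|_{H^n}$. Sobolev's
inequality gives $\omega_{n+1}|\phi^{(l)}|\le C\|\phi\|_{n+1}$ for $l\le n$. Together
with Bessel's inequality, this shows that
\begin{equation}\label{eq:embed}
|\phi|_n\le C\|\phi\|_{n+1},\qquad
\sum_j\|e_j\|_n^2\le C\int_\R\omega_n^2\,\omega_{n+1}^{-2}\,dx<\infty
\end{equation}
for any orthonormal basis $(e_j)$ of $\mc S_{n+1}$. In particular, the inclusion
$\mc S_{-n}\subset\mc S_{-n-1}$ is compact.

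The space $\mc P_2=\mc P_2(\R)$ carries the Wasserstein distance $\mathbb W_2$. Since
$\|\mu-\nu\|_{-2}\le C\mathbb W_2(\mu,\nu)$, the paths of $Z^N$ are continuous in
$\mc S_{-2}$. For a function $u$ on $\mc P_2$, we write $\partial_\mu u(\mu)[z]$ for
the Lions derivative and $\dm u(\mu)[z]$ for the linear functional derivative, so that
\[
u(\mu)-u(\nu)=\int_0^1\big\langle\mu-\nu,\dm u(\nu+\theta(\mu-\nu))\big\rangle d\theta .
\]
We follow the convention of \cite{BS} that derivatives are required to be jointly
continuous in all their arguments. Lions derivatives enter only through the product
rule and the chain rule \cite[Propositions 5.35 and 5.91]{CD}: if $\partial_\mu u$,
$\partial_z\partial_\mu u$ and $\partial_\mu^2u$ exist and
$\mu=\frac1N\sum_i\delta_{x_i}$, then $u(\mu)$ is $C^2$ in $(x_1,\dots,x_N)$ and
\begin{equation}\label{eq:chain}
\partial_{x_l}u(\mu)=\tfrac1N\partial_\mu u(\mu)[x_l],\qquad
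\partial^2_{x_l}u(\mu)=\tfrac1N\partial_z\partial_\mu u(\mu)[x_l]
+\tfrac1{N^2}\partial^2_\mu u(\mu)[x_l,x_l].
\end{equation}

\begin{defi}\label{def:adm}
Let $d\in\{1,2\}$. A function $h(x,y,\mu)$ on $\R^d\times\R^d\times\mc P_2$ is
\textbf{admissible with constant $K$} if its first and second derivatives exist and
\begin{gather*}
|h|+|h_x|+|h_y|+\|\partial_\mu h\|\le K(1+|y|),\\
|h_{xx}|+\sum_{p=1}^d|(\sigma\tau_1)(x_p,y_p,\mu)\,h_{x_py_p}|+\|\partial_\mu h_x\|
+\|\partial_\mu h_y\|+\|\partial_z\partial_\mu h\|+\|\partial_\mu^2h\|\le K(1+|y|)^2 .
\end{gather*}
The norms are those of $L^2(\mu)$, and of $L^2(\mu\otimes\mu)$ for $\partial^2_\mu h$.
\end{defi}

Multiplying $h$ by a function $\psi(x_p)$ multiplies its constant by at most
$C|\psi|_2$. Put $\tau=(\tau_1,\tau_2)$, and let
$L_{x,\mu}=f\partial_y+\frac12|\tau|^2\partial_y^2$ be the generator of the fast motion
with $x$ and $\mu$ frozen.

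\begin{enumerate}[label=H\arabic*),ref=H\arabic*]
\item\label{H1} The coefficients are continuous on $\R\times\R\times\mc P_2$, the
functions $g,\sigma,\tau$ are bounded, $|b|+|c|+|f|\le C(1+|y|)$, and
$yf\le C-\beta y^2$ for some $\beta\in(0,1]$. The diffusion generated by $L_{x,\mu}$
has a unique invariant law $\pi(dy;x,\mu)$, whose moments are bounded uniformly in
$(x,\mu)$. Equations \eqref{eq:system} and \eqref{eq:LLN} are well posed.
\item\label{H2} There are admissible functions $\Phi,\Xi^\gamma,\Xi^D$ (with $d=1$) and
$\chi(x,\bar x,y,\bar y,\mu)$ (with $d=2$) such that $\Phi$ and $\Phi_y$ are bounded and
\begin{gather*}
L_{x,\mu}\Phi=-b,\qquad L_{x,\mu}\Xi^\gamma=\bar\gamma-\gamma,\qquad
L_{x,\mu}\Xi^D=\bar D-D,\\
(L_{x,\mu}+L_{\bar x,\mu})\chi=-b(x,y,\mu)\,\partial_\mu\Phi(\bar x,\bar y,\mu)[x].
\end{gather*}
Here $L_{\bar x,\mu}$ acts on $\bar y$,
\[
\gamma=c+b\Phi_x+g\Phi_y+\sigma\tau_1\Phi_{xy},\qquad
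D=\tfrac12\sigma^2+b\Phi+\sigma\tau_1\Phi_y ,
\]
and $\bar\gamma(x,\mu),\bar D(x,\mu)$ are the integrals of $\gamma,D$ against
$\pi(dy;x,\mu)$.
\item\label{H3} For some integer $w\ge9$ and for $u=\bar\gamma,\bar D$, the function
$u$ is continuous and
\[
\sup_\mu|u(\cdot,\mu)|_{w+2}+\sup_{x,\mu}\big\|\dm u(x,\mu)[\cdot]\big\|_{w+2}<\infty .
\]
\end{enumerate}

The vector $\Sigma=(\sigma+\tau_1\Phi_y,\ \tau_2\Phi_y)$ is bounded, and
\begin{equation}\label{eq:square}
L_{x,\mu}(\Phi^2)=-2b\Phi+|\tau|^2\Phi_y^2=|\Sigma|^2-2D .
\end{equation}
Since $\Phi^2$ and its $y$-derivative are bounded, It\^o's formula for the stationary
frozen diffusion shows that \eqref{eq:square} has mean zero under $\pi$. Hence
\begin{equation}\label{eq:Dbar}
2\bar D(x,\mu)=\int_\R|\Sigma(x,y,\mu)|^2\pi(dy;x,\mu)\ge0 .
\end{equation}
The homogenized equation is
\begin{equation}\label{eq:LLN}
dX_t=\bar\gamma(X_t,\nu_t)\,dt+\sqrt{2\bar D(X_t,\nu_t)}\,dW_t,\qquad
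X_0=\eta^x,\qquad \nu_t=\mathrm{Law}(X_t).
\end{equation}

\begin{remark}\label{rem:hyp}
The hypotheses of \cite[Theorems 3.1 and 3.2]{BS} imply \ref{H1}--\ref{H3}. We use the
labels of that paper.

Condition \ref{H1} follows from A1, A2, A4 and A5. The statements about $\pi$ are the
standard consequences of ellipticity and dissipativity \cite[Proposition 1]{PV}.

Assumptions A6, A7 and A8 postulate the correctors $\Phi$, $\chi$ and
$\Xi^\gamma,\Xi^D$, the boundedness of $\Phi,\Phi_x,\Phi_y$, and every bound in
Definition \ref{def:adm} except the one on $\sigma\tau_1\Phi_{xy}$. For that one, note
that $\gamma$ is uniformly Lipschitz in $y$ by A9 and that $\bar\gamma$ is bounded.
Thus $|\gamma|\le C(1+|y|)$, and the same holds for
$\sigma\tau_1\Phi_{xy}=\gamma-c-b\Phi_x-g\Phi_y$. The continuity of $\Phi_{yy}$ and
$\Xi_{yy}$ follows from the Poisson equations. This gives \ref{H2}.

Finally, the indices in \cite{BS} satisfy $r>w>9$. Condition \ref{H3} is contained in
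A13, which is implied by A$'$13.
\end{remark}

\section{Main Results}\label{sec:main}

Let $\mc X=C([0,T];\mc S_{-w})$. For $\nu\in\mc P_2$, $t\in[0,T]$,
$\phi\in C_c^\infty(\R)$ and $Z\in\mc X$, set
\begin{gather*}
\bar L_\nu\phi(x)=\bar\gamma(x,\nu)\phi'(x)+\bar D(x,\nu)\phi''(x)
+\int_\R\Big(\dm\bar\gamma(z,\nu)[x]\,\phi'(z)+\dm\bar D(z,\nu)[x]\,\phi''(z)\Big)\nu(dz),\\
\ell_{t,\phi}(Z)=\langle Z_t,\phi\rangle-\int_0^t\langle Z_s,\bar L_{\nu_s}\phi\rangle\,ds,
\qquad \Pi(dx,dy,ds)=\pi(dy;x,\nu_s)\,\nu_s(dx)\,ds .
\end{gather*}
Let $P^*(Z)$ consist of the measures $Q(dx,dy,dz,ds)$ on
$\R\times\R\times\R^2\times[0,T]$ that have $(x,y,s)$-marginal $\Pi$, have
$\int|z|^2dQ<\infty$, and satisfy
\begin{equation}\label{eq:control}
\ell_{t,\phi}(Z)=\int 1_{[0,t]}(s)\,\phi'(x)\,\Sigma(x,y,\nu_s)\cdot z\;Q(dx,dy,dz,ds)
\qquad\text{for all }t,\phi .
\end{equation}
These are conditions $(P^*1)$--$(P^*4)$ of \cite{BS}. The rate function is
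\[
I(Z)=\inf_{Q\in P^*(Z)}\frac12\int|z|^2\,dQ ,
\]
with $\inf\emptyset=+\infty$ and with $I=+\infty$ outside $\mc X$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:scaling} and \ref{H1}--\ref{H3}. For every integer $r\ge w$, the
sequence $\{Z^N\}$ satisfies the LDP on $C([0,T];\mc S_{-r})$ with speed $a^{-2}$ and
good rate function $I$.
\end{thm}

By Remarks \ref{rem:hyp} and \ref{rem:scaling}, this contains \cite[Theorem 3.2]{BS}.
By Varadhan's lemma it also contains the Laplace principle \cite[Theorem 3.1]{BS}.

\begin{remark}\label{rem:scaling}
The introduction of \cite{BS} asks that $k\epsilon^\rho\to\lambda\in(0,\infty]$ for
some $\rho\in(0,1)$. We do not need this condition. When $\lambda<\infty$ it implies
$k\epsilon\to0$. When $\lambda=\infty$ it does not, but $k\epsilon\to0$ is required in
\cite{BS} in that case too; see Remark 6.2 and the proofs of Lemmas 7.6 and 7.7 there.
The next example shows that the theorem is false without it.
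\end{remark}

\begin{example}
Let $\epsilon\to0$, $a\to0$ and $k\to\infty$. Take $b=\sigma=\tau_1=0$, $c=y$, $f=-y$,
$g=\tau_2=1$ and $\eta^x=\eta^y=0$. Then $\Xi^\gamma=y$, while the other correctors and
$\bar\gamma,\bar D,\Sigma$ vanish, so A1--A12 and A$'$13 of \cite{BS} hold. Here
$\nu_t=\delta_0$ and $I(Z)=\infty$ for $Z\ne0$. The LDP would thus force
$\langle Z^N_T,\phi\rangle\to0$ in probability. The particles are independent and
$X^i_T=\epsilon T+\epsilon B^i_T-\epsilon^2Y^i_T$. If $\phi'(0)=1$, then
$\langle Z^N_T,\phi\rangle$ has mean $k\epsilon(T+O(\epsilon))$ and variance $O(a^2)$.
So the LDP fails unless $k\epsilon\to0$.
\end{example}

\section{Overview of the Approach and the Linearized Generator}\label{sec:overview}

All LDPs have speed $a^{-2}$. Real random variables $\xi_N$ are \emph{negligible} if
$a^2\log\Prob(|\xi_N|>\delta)\to-\infty$ for every $\delta>0$. A finite sum of
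negligible sequences is negligible. Events of probability at most $Ce^{-\kappa N}$ can
be ignored, because $a^2N=k^2\to\infty$. We use three textbook facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (G\"artner--Ellis, \cite[Theorem 2.3.6]{DZ}.) Let $\xi_N$ take values
in $\R^d$. If $a^2\log\E e^{\theta\cdot\xi_N/a^2}$ converges on $\R^d$ to a finite
differentiable function $\lambda(\theta)$, then $\xi_N$ satisfies the LDP with good
rate function $u\mapsto\sup_\theta\{\theta\cdot u-\lambda(\theta)\}$.
\item\label{F2} (Exponential equivalence, \cite[Theorem 4.2.13]{DZ}.) In a Polish
space, an LDP with a good rate function passes from $\xi_N$ to $\xi_N'$ if the distance
between them is negligible.
\item\label{F3} (Projective limits and inverse contraction,
\cite[Theorems 4.6.1 and 4.2.4]{DZ}.) Let $\xi_N$ be exponentially tight in a Polish
space, and let $\mc W$ be a family of continuous real functions that separates points.
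Suppose that $\ell(\xi_N)$ satisfies the LDP with a good rate function $J_\ell$ for
every finite tuple $\ell$ from $\mc W$. Then $\xi_N$ satisfies the LDP with good rate
function $\sup_\ell J_\ell\circ\ell$.
\end{enumerate}

We will take for $\mc W$ the linear span of the $\ell_{t,\phi}$. By It\^o's formula,
\begin{equation}\label{eq:FP}
\langle\nu_t,\phi\rangle=\phi(\eta^x)+\int_0^t\Psi_\phi(\nu_s)\,ds,\qquad
\Psi_\phi(\mu):=\langle\mu,\bar\gamma(\cdot,\mu)\phi'+\bar D(\cdot,\mu)\phi''\rangle .
\end{equation}
For $\nu,\mu\in\mc P_2$, write $\mu^\theta=\nu+\theta(\mu-\nu)$ and define
\begin{align*}
\bar L_{\nu,\mu}\phi&=\bar\gamma(\cdot,\mu)\phi'+\bar D(\cdot,\mu)\phi''+\mc K_{\nu,\mu}\phi,\\
\mc K_{\nu,\mu}\phi(x)&=\int_0^1\!\!\int_\R\Big(\dm\bar\gamma(z,\mu^\theta)[x]\,\phi'(z)
+\dm\bar D(z,\mu^\theta)[x]\,\phi''(z)\Big)\nu(dz)\,d\theta .
\end{align*}
Then $\bar L_{\nu,\nu}=\bar L_\nu$, and the definition of $\dm$ gives the exact identity
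\begin{equation}\label{eq:secant}
\Psi_\phi(\mu)-\Psi_\phi(\nu)=\langle\mu-\nu,\bar L_{\nu,\mu}\phi\rangle .
\end{equation}
By \ref{H3}, Minkowski's inequality and \eqref{eq:embed}, uniformly in $\nu$ and $\mu$,
\begin{equation}\label{eq:Lbound}
\|\mc K_{\nu,\mu}\phi\|_{w+2}\le C|\phi|_2,\qquad
\|\bar L_{\nu,\mu}\phi\|_p\le C\|\phi\|_{p+2}\quad(1\le p\le w+2).
\end{equation}
For $\phi\in C_c^\infty$, the map $(\nu,\mu)\mapsto\bar L_{\nu,\mu}\phi$ is bounded in
$\mc S_{w+2}$ and continuous for pointwise convergence in $x$. It is therefore weakly
continuous into $\mc S_{w+2}$. In particular, the time integrals below exist as Bochner
integrals, and each $\ell_{t,\phi}$ is a continuous linear functional on $\mc X$.

\section{Ergodic-Type Theorems for the System \eqref{eq:system}}\label{sec:ergodic}

We regard \eqref{eq:system} as a diffusion in $\R^{2N}$. At a point
$(\mathbf x,\mathbf y)$, put $\mu=\frac1N\sum_i\delta_{x_i}$, $(i)=(x_i,y_i,\mu)$ and
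\[
V=1+\frac1N\sum_iy_i^2 .
\]
It\^o's formula reads $dF=\mc AF\,dt+\mc DF\cdot d\mathbf W$, where
$\mc A=\epsilon^{-2}\mc A_0+\epsilon^{-1}\mc A_1+\mc A_2$ and
\begin{align*}
\mc A_0&=\sum_l\Big(f(l)\partial_{y_l}+\tfrac12|\tau(l)|^2\partial_{y_l}^2\Big),&
\mc A_1&=\sum_l\Big(b(l)\partial_{x_l}+g(l)\partial_{y_l}
+(\sigma\tau_1)(l)\partial_{x_l}\partial_{y_l}\Big),\\
\mc A_2&=\sum_l\Big(c(l)\partial_{x_l}+\tfrac12\sigma(l)^2\partial_{x_l}^2\Big),&
(\mc DF)_l&=(\sigma(l),0)\,\partial_{x_l}F+\epsilon^{-1}\tau(l)\,\partial_{y_l}F\in\R^2 .
\end{align*}
For $h$ as in Definition \ref{def:adm}, let
\[
\av h=N^{-d}\sum_{\bi}h(\bi),\qquad h(\bi)=h(x_\bi,y_\bi,\mu),
\]
where $\bi=(i_1,\dots,i_d)$ runs over tuples of \emph{distinct} indices. Since the
atoms of $\mu$ have mass at least $1/N$,
\begin{equation}\label{eq:atom}
|u(x_l)|\le\sqrt N\,\|u\|_{L^2(\mu)},\qquad |u(x_l,x_l)|\le N\|u\|_{L^2(\mu\otimes\mu)} .
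\end{equation}
The following lemma bounds the remainder terms for all the correctors at once.

\begin{lemma}\label{lem:adm}
If $h$ is admissible with constant $K$, then
\[
|\av h|+\sqrt N\,|\nabla\av h|\le CK\sqrt V,\qquad |\mc A_1\av h|+|\mc A_2\av h|\le CKV .
\]
\end{lemma}
\begin{proof}
Let $\rho_\bi=1+|y_\bi|$. Then $N^{-d}\sum_\bi\rho_\bi^2\le CV$, which gives the bound
on $\av h$. For $\xi\in\R^N$, \eqref{eq:chain} and the Cauchy--Schwarz inequality give
\[
|\xi\cdot\nabla_{\mathbf x}h(\bi)|+|\xi\cdot\nabla_{\mathbf y}h(\bi)|
\le K\rho_\bi\big(|\xi_\bi|+N^{-1/2}|\xi|\big).
\]
We have $N^{-d}\sum_\bi|\xi_\bi|^2\le d|\xi|^2/N$, so averaging over $\bi$ yields
$|\nabla\av h|\le CK\sqrt{V/N}$. The vectors $(b(l))_l$, $(c(l))_l$ and $(g(l))_l$ have
length at most $C\sqrt{NV}$. The first order parts of $\mc A_1$ and $\mc A_2$ therefore
contribute at most $CKV$. For the second order parts,
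\begin{align*}
\partial_{x_l}^2h(\bi)&=\sum_p1_{\{l=i_p\}}\Big(h_{x_px_p}+\tfrac2N\partial_\mu h_{x_p}[x_l]\Big)
+\tfrac1N\partial_z\partial_\mu h[x_l]+\tfrac1{N^2}\partial_\mu^2h[x_l,x_l],\\
\partial_{x_l}\partial_{y_l}h(\bi)&=\sum_p1_{\{l=i_p\}}
\Big(h_{x_py_p}+\tfrac1N\partial_\mu h_{y_p}[x_l]\Big).
\end{align*}
By \eqref{eq:atom}, $\sum_l\big(|\partial_{x_l}^2h(\bi)|
+|(\sigma\tau_1)(l)\partial_{x_l}\partial_{y_l}h(\bi)|\big)\le CK\rho_\bi^2$. Averaging
over $\bi$ finishes the proof.
\end{proof}

We need one a priori estimate on the fast particles. We use the exponential martingale
inequality: if $m$ is a continuous local martingale with $m_0=0$, and
$\theta,\delta>0$, then
\begin{equation}\label{eq:expmart}
\Prob\Big(\sup_{t\le T}\big(m_t-\tfrac\theta2[m]_t\big)\ge\delta\Big)\le e^{-\theta\delta}.
\end{equation}

\begin{lemma}\label{lem:stop}
There is a constant $K_0>V_0$ such that the stopping time
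\[
\zeta=\inf\Big\{t\in[0,T]:\ \epsilon^2V_t+\int_0^tV_s\,ds\ge K_0\Big\}
\]
satisfies $\Prob(\zeta\le T)\le e^{-\kappa N}$.
\end{lemma}
\begin{proof}
By \ref{H1}, $\epsilon^2\mc AV\le C_0-\beta V$ and $|\epsilon^2\mc DV|^2\le C_1V/N$.
Let $m=\int\epsilon^2\mc DV\cdot d\mathbf W$ and $\theta=\beta N/C_1$. For $t\le T$,
\[
\frac\beta2\Big(\epsilon^2V_t+\int_0^tV_s\,ds\Big)
\le V_0+C_0T+m_t-\frac\beta2\int_0^tV_s\,ds\le V_0+C_0T+m_t-\frac\theta2[m]_t .
\]
Take $K_0=2(V_0+C_0T+1)/\beta$ and apply \eqref{eq:expmart} with $\delta=1$.
\end{proof}

For $\phi\in C_c^\infty(\R)$, the perturbed test function is
$F_\phi=F_0+\epsilon F_1+\epsilon^2F_2$, where
\[
F_0=\av\phi=\langle\mu,\phi\rangle,\qquad F_1=\av{\Phi\phi'},\qquad
F_2=\av{\Xi^\gamma\phi'+\Xi^D\phi''}+\av{\chi\,\phi'(\bar x)} .
\]
Its stopped and rescaled martingale part is
\[
M^N_t(\phi)=k\int_0^{t\wedge\zeta}\mc DF_\phi\cdot d\mathbf W .
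\]

\begin{proposition}\label{prop:decomp}
We have $d[M^N(\phi)]_t\le Ca^2|\phi|_4^2\,dt$. Almost surely on $\{\zeta>T\}$,
\begin{equation}\label{eq:decomp}
\sup_{t\le T}\Big|\langle Z^N_t,\phi\rangle
-\int_0^t\langle Z^N_s,\bar L_{\nu_s,\mu^N_s}\phi\rangle\,ds-M^N_t(\phi)\Big|
\le C(k\epsilon+a)|\phi|_4 .
\end{equation}
\end{proposition}
\begin{proof}
Lemma \ref{lem:adm} applies to $F_1$ and to both terms of $F_2$, with $K=C|\phi|_4$.
The singular terms of $\mc AF_\phi$ cancel, because $\mc A_0F_0=0$ and
$\mc A_1F_0=\av{b\phi'}=-\mc A_0F_1$. By \eqref{eq:chain} and \ref{H2}, the terms of
order one are
\begin{align*}
\mc A_2F_0+\mc A_1F_1&=\av{\gamma\phi'+D\phi''}
+\frac1{N^2}\sum_{i,j}b(j)\,\partial_\mu\Phi(i)[x_j]\,\phi'(x_i)
+\frac1{N^2}\sum_i(\sigma\tau_1)(i)\,\partial_\mu\Phi_y(i)[x_i]\,\phi'(x_i),\\
\mc A_0F_2&=\Psi_\phi(\mu)-\av{\gamma\phi'+D\phi''}
-\frac1{N^2}\sum_{i\ne j}b(j)\,\partial_\mu\Phi(i)[x_j]\,\phi'(x_i).
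\end{align*}
Their sum is $\Psi_\phi(\mu)$ plus two diagonal sums, which are at most
$CN^{-1/2}V|\phi|_1$ in absolute value by \eqref{eq:atom}. The rest of $\mc AF_\phi$ is
$\epsilon(\mc A_2F_1+\mc A_1F_2)+\epsilon^2\mc A_2F_2$. Lemma \ref{lem:adm} and the
boundedness of $\Phi$ thus give
\[
|\mc AF_\phi-\Psi_\phi(\mu)|\le C(\epsilon+N^{-1/2})V|\phi|_4,\qquad
|F_\phi-\langle\mu,\phi\rangle|\le C\epsilon(1+\epsilon\sqrt V)|\phi|_4 .
\]
Up to time $\zeta$, both $\epsilon^2V$ and $\int V$ are at most $K_0$. Apply It\^o's
formula to $F_\phi$, subtract \eqref{eq:FP}, multiply by $k$ and use \eqref{eq:secant}.
Since $kN^{-1/2}=a$, this proves \eqref{eq:decomp}.

The part of $(\mc DF_\phi)_l$ of order one is
$(\sigma(l),0)\partial_{x_l}F_0+\tau(l)\partial_{y_l}F_1=N^{-1}\Sigma(l)\phi'(x_l)$.
The rest of $\mc DF_\phi$ has length at most $C\epsilon(|\nabla F_1|+|\nabla F_2|)$. So
\begin{equation}\label{eq:grad}
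\Big|\sqrt N\,|\mc DF_\phi|-\av{|\Sigma|^2\phi'^2}^{1/2}\Big|\le C\epsilon\sqrt V\,|\phi|_4 .
\end{equation}
Before time $\zeta$ this gives $k^2|\mc DF_\phi|^2=a^2N|\mc DF_\phi|^2\le Ca^2|\phi|_4^2$.
\end{proof}

By \eqref{eq:square}, the quadratic variation can be averaged without a new Poisson
equation.

\begin{proposition}\label{prop:bracket}
For $t\in[0,T]$ and $\phi\in C_c^\infty(\R)$, the following sequence is negligible:
\[
a^{-2}[M^N(\phi)]_t-2\int_0^{t\wedge\zeta}
\langle\mu^N_s,\bar D(\cdot,\mu^N_s)\phi'^2\rangle\,ds .
\]
\end{proposition}
\begin{proof}
As $\Phi$ is bounded and admissible, $\Phi^2$ is admissible. Let
$U=\epsilon^2\av{(2\Xi^D-\Phi^2)\phi'^2}$. By \eqref{eq:square},
$L_{x,\mu}(2\Xi^D-\Phi^2)=2\bar D-|\Sigma|^2$. Lemma \ref{lem:adm} and \eqref{eq:grad}
then give
\[
\big|N|\mc DF_\phi|^2-2\av{\bar D\phi'^2}+\mc AU\big|\le C_\phi\epsilon V,\qquad
|U|\le C_\phi\epsilon^2\sqrt V,\qquad |\mc DU|^2\le C_\phi\epsilon^2V/N .
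\]
By It\^o's formula for $U$, the expression in the statement differs by at most
$C_\phi\epsilon$ from $m_t=\int_0^{t\wedge\zeta}\mc DU\cdot d\mathbf W$. Since
$[m]_T\le C_\phi/N$, \eqref{eq:expmart} gives
$\Prob(|m_t|>\delta)\le2\exp(-\delta^2N/(2C_\phi))$.
\end{proof}

\section{Exponential Tightness}\label{sec:tight}

\subsection{A pathwise stability estimate}

The next lemma is deterministic. With $p=6$ it will give tightness, and with $p=w$ it
will give uniqueness.

\begin{lemma}\label{lem:energy}
Let $1\le p\le w$ and $\mu\in C([0,T];\mc P_2)$. Suppose that
$Z,G\in C([0,T];\mc S_{-p})$ satisfy
\[
\langle Z_t,\phi\rangle=\int_0^t\langle Z_s,\bar L_{\nu_s,\mu_s}\phi\rangle\,ds
+\langle G_t,\phi\rangle\qquad\text{for all }t\in[0,T],\ \phi\in C_c^\infty(\R).
\]
Then $\sup_t\|Z_t\|_{-p-2}\le C\sup_t\|G_t\|_{-p}$, where $C$ does not depend on $\mu$,
$Z$ or $G$.
\end{lemma}
\begin{proof}
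Put $n=p+2$. We first remove the weight. Write
\[
\tilde L_s\psi:=\omega_p\,\bar L_{\nu_s,\mu_s}(\psi/\omega_p)
=\bar D\psi''+\alpha\psi'+\mc R\psi,\qquad
\alpha=\bar\gamma+2\bar D\,\omega_p\,(1/\omega_p)' .
\]
By \ref{H3}, $|\bar D|_n+|\alpha|_n\le C$. The operator $\mc R$ is the sum of
$\psi\mapsto\omega_p\mc K_{\nu_s,\mu_s}(\psi/\omega_p)$ and of multiplication by a
function bounded in $|\cdot|_n$. By \eqref{eq:Lbound} it is bounded on $H^n$, as
$n\ge3$. Hence $\tilde L_s$ is uniformly bounded from $H^n$ to $H^{p}$ and from
$H^{n+2}$ to $H^n$.

Give $H^n$ the norm $(\|\psi\|_{L^2}^2+\|\psi^{(n)}\|_{L^2}^2)^{1/2}$. Let
$\psi\in H^{n+2}$, $l\in\{0,n\}$ and $v=\psi^{(l)}$. By Leibniz's rule,
$(\tilde L_s\psi)^{(l)}$ equals $\bar Dv''+(l\bar D'+\alpha)v'$ up to a term of $L^2$
norm at most $C\|\psi\|_{H^n}$. Integration by parts and $\bar D\ge0$ give
\[
\int v\big(\bar Dv''+(l\bar D'+\alpha)v'\big)
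=-\int\bar D\,v'^2-\frac12\int\big((l-1)\bar D''+\alpha'\big)v^2\le C\|v\|_{L^2}^2 .
\]
Thus $(\psi,\tilde L_s\psi)_{H^n}\le C\|\psi\|_{H^n}^2$. The Riesz isometry
$H^n\to H^{-n}$ is the Fourier multiplier $1+\xi^{2n}$, so each $u\in H^{-p}$ is the
image of some $\psi\in H^{n+2}$. Therefore
\begin{equation}\label{eq:dissip}
(u,\tilde L_s^*u)_{H^{-n}}=\langle u,\tilde L_s\psi\rangle=(\psi,\tilde L_s\psi)_{H^n}
\le C\|u\|_{H^{-n}}^2,\qquad u\in H^{-p}.
\end{equation}

The paths $u=(Z-G)/\omega_p$ and $\tilde G=G/\omega_p$ are continuous in $H^{-p}$, and
$u_t=\int_0^t\tilde L_s^*(u_s+\tilde G_s)\,ds$ in $H^{-n}$. By \eqref{eq:dissip}, for
almost every $t$,
\[
\frac d{dt}\|u_t\|_{H^{-n}}^2\le C\|u_t\|_{H^{-n}}^2+C\|G_t\|_{-p}^2 .
\]
We conclude by Gronwall's lemma, since $\|Z_t-G_t\|_{-n}\le C\|u_t\|_{H^{-n}}$.
\end{proof}

\subsection{Exponential tightness of the fluctuations}

Fix an orthonormal basis $(e_j)\subset C_c^\infty(\R)$ of $\mc S_6$. For a real path
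$m$, let $\mathsf H(m)=\sup_{0\le s<t\le T}|m_t-m_s|/(t-s)^{1/4}$, and set
\[
\Theta_N^2=\sum_j\mathsf H(M^N(e_j))^2 .
\]

\begin{lemma}\label{lem:holder}
There is $\kappa>0$ such that $\E\exp(\kappa\,\Theta_N^2/a^2)\le2$ for all $N$.
\end{lemma}
\begin{proof}
A continuous martingale with $m_0=0$ and $d[m]_t\le dt$ can be written as
$m_t=B_{[m]_t}$ for a Brownian motion $B$, by the Dambis--Dubins--Schwarz theorem. Then
$\mathsf H(m)\le\mathsf H(B)$, and Fernique's theorem gives $\kappa_0=\kappa_0(T)>0$
with $\E\exp(\kappa_0\mathsf H(m)^2)\le2$. By Proposition \ref{prop:decomp} and
\eqref{eq:embed}, this applies to $m^j=M^N(e_j)/(Ca\|e_j\|_5)$. Also
$S=\sum_j\|e_j\|_5^2$ is finite. Since $\Theta_N^2/(C^2a^2S)$ is a convex combination
of the $\mathsf H(m^j)^2$, Jensen's inequality gives the claim.
\end{proof}

For $A\ge1$, let $\Omega_{N,A}=\{\zeta>T,\ \Theta_N\le A\}$. We discard null sets from
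these events without comment. Lemmas \ref{lem:stop} and \ref{lem:holder} give
\begin{equation}\label{eq:good}
\limsup_{N\to\infty}a^2\log\Prob(\Omega_{N,A}^c)\le-\kappa A^2 .
\end{equation}
So a sequence is negligible if, for each $A$, it tends to zero uniformly on
$\Omega_{N,A}$.

\begin{proposition}\label{prop:tight}
On $\Omega_{N,A}$ we have $\sup_t\|Z^N_t\|_{-8}\le CA$. Moreover, there is an
exponentially tight sequence $\hat Z^N$ in $\mc X$ such that $\|Z^N-\hat Z^N\|_{\mc X}$
is negligible.
\end{proposition}
\begin{proof}
Define $M^N_t\in\mc S_{-6}$ by $\langle M^N_t,e_j\rangle=M^N_t(e_j)$. Then $M^N_0=0$
and $\|M^N_t-M^N_s\|_{-6}\le\Theta_N|t-s|^{1/4}$. Define $R^N\in C([0,T];\mc S_{-6})$
by \eqref{eq:forced}. Squaring \eqref{eq:decomp} for $\phi=e_j$ and summing over $j$,
we get
\[
\sup_t\|R^N_t\|_{-6}\le C(k\epsilon+a)\to0\qquad\text{on }\{\zeta>T\}.
\]
Lemma \ref{lem:energy}, with $p=6$ and $G=M^N+R^N$, gives the first claim.

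Let $\hat Z^N=Z^N-R^N$. Then $\|Z^N-\hat Z^N\|_{\mc X}$ is negligible. On
$\Omega_{N,A}$, \eqref{eq:forced} and \eqref{eq:Lbound} give
\[
\|\hat Z^N_t\|_{-8}\le CA,\qquad\|\hat Z^N_t-\hat Z^N_s\|_{-10}\le CA|t-s|^{1/4}.
\]
A closed ball of $\mc S_{-8}$ is compact in $\mc S_{-9}$. On such a ball the identity
is therefore uniformly continuous from $\|\cdot\|_{-10}$ to $\|\cdot\|_{-9}$. By the
Arzel\`a--Ascoli theorem, the paths obeying these two bounds form a relatively compact
subset of $C([0,T];\mc S_{-9})$, and hence of $\mc X$. Now use \eqref{eq:good}.
\end{proof}

\section{Identification of the Limit}\label{sec:limit}

\subsection{Linearization}

We now replace $\bar L_{\nu_s,\mu^N_s}$ by $\bar L_{\nu_s}$. The argument is the
classical one showing that a Lipschitz map with directional derivatives is Hadamard
differentiable \cite{Sh}.

\begin{lemma}\label{lem:hadamard}
Let $\nu,\mu_n\in\mc P_2$ and $0<k_n\to\infty$, and suppose that $z_n=k_n(\mu_n-\nu)$
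is bounded in $\mc S_{-8}$. Then
$\langle z_n,\bar L_{\nu,\mu_n}\phi-\bar L_\nu\phi\rangle\to0$ for every
$\phi\in C_c^\infty(\R)$.
\end{lemma}
\begin{proof}
Passing to subsequences, we may assume that $z_n$ converges in $\mc S_{-9}$. Let
\[
\Gamma(\mu)=\Psi_\phi(\mu)-\Psi_\phi(\nu)-\langle\mu-\nu,\bar L_\nu\phi\rangle
=\langle\mu-\nu,\bar L_{\nu,\mu}\phi-\bar L_\nu\phi\rangle .
\]
We must show that $k_n\Gamma(\mu_n)\to0$. By \eqref{eq:secant} and \eqref{eq:Lbound},
$|\Gamma(\mu)-\Gamma(\mu')|\le C_\phi\|\mu-\mu'\|_{-9}$. Fix $j$. For large $n$, the
measure $\mu_n'=\nu+z_j/k_n$ is a convex combination of $\nu$ and $\mu_j$, and
$\mu_n'\to\nu$ in $\mc P_2$. Hence
$k_n\Gamma(\mu'_n)=\langle z_j,\bar L_{\nu,\mu_n'}\phi-\bar L_\nu\phi\rangle\to0$, and
\[
\limsup_n|k_n\Gamma(\mu_n)|\le C_\phi\limsup_n\|z_n-z_j\|_{-9}.
\]
Let $j\to\infty$.
\end{proof}

\begin{proposition}\label{prop:linear}
For $t\in[0,T]$ and $\phi\in C_c^\infty(\R)$, the sequence
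$\ell_{t,\phi}(Z^N)-M^N_t(\phi)$ is negligible.
\end{proposition}
\begin{proof}
By \eqref{eq:decomp}, it is enough to show that
$\int_0^T|\langle Z^N_s,\bar L_{\nu_s,\mu^N_s}\phi-\bar L_{\nu_s}\phi\rangle|\,ds\to0$
uniformly on $\Omega_{N,A}$. Choose any sequence of outcomes, the $N$th in
$\Omega_{N,A}$. Along it, the integrand is at most $C_\phi A$ by Proposition
\ref{prop:tight}. It tends to zero for each $s$ by Lemma \ref{lem:hadamard}. Dominated
convergence applies.
\end{proof}

\subsection{The limiting logarithmic moment generating function}

Let $\mc T$ be the vector space of finite sums $\psi_s=\sum_j1_{[0,t_j]}(s)\phi_j$,
with $t_j\in[0,T]$ and $\phi_j\in C_c^\infty(\R)$. For $\psi\in\mc T$, put
\[
\ell_\psi=\sum_j\ell_{t_j,\phi_j},\qquad m^N_t(\psi)=\sum_jM^N_{t\wedge t_j}(\phi_j),\qquad
\Lambda(\psi)=\int_0^T\langle\nu_s,\bar D(\cdot,\nu_s)\psi_s'^2\rangle\,ds .
\]
The functions $1_{[0,t]}$ are linearly independent, so $\ell_\psi$ and $m^N(\psi)$ are
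well defined and linear in $\psi$.

\begin{proposition}\label{prop:mgf}
For every $\psi\in\mc T$, we have $a^2\log\E\exp(m^N_T(\psi)/a^2)\to\Lambda(\psi)$.
\end{proposition}
\begin{proof}
Write $m=m^N(\psi)$, $\Lambda=\Lambda(\psi)$ and $q=[m]_T/(2a^2)$. On a time interval
where $\psi_s=\phi$, the increments of $[m]$ are those of $[M^N(\phi)]$. So
$0\le q\le C_\psi$ by Proposition \ref{prop:decomp}. The functions
$\bar D(\cdot,\mu)\phi'^2$ and $\dm\bar D(x,\mu)[\cdot]$ are bounded in $\mc S_8$ by
\ref{H3}. Hence, on $\Omega_{N,A}$,
\[
\big|\langle\mu^N_s,\bar D(\cdot,\mu^N_s)\phi'^2\rangle
-\langle\nu_s,\bar D(\cdot,\nu_s)\phi'^2\rangle\big|
\le C_\phi\|\mu^N_s-\nu_s\|_{-8}\le C_\phi A/k .
\]
With Proposition \ref{prop:bracket}, this shows that $q-\Lambda$ is negligible.

Since $q$ is bounded, the stochastic exponential $\mc E=\exp((m_T-q)/a^2)$ satisfies
$\E\mc E=1$ and $\E\mc E^2\le e^{2C_\psi/a^2}$. Fix $\delta>0$ and let
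$p_N=\E[\mc E\,1_{\{|q-\Lambda|>\delta\}}]$. The Cauchy--Schwarz inequality gives
$a^2\log p_N\to-\infty$. Finally, $e^{m_T/a^2}=\mc Ee^{q/a^2}$, so
\[
(1-p_N)\,e^{(\Lambda-\delta)/a^2}\le\E e^{m_T/a^2}
\le e^{(\Lambda+\delta)/a^2}+p_N\,e^{C_\psi/a^2}.
\]
Take logarithms, multiply by $a^2$, and let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\section{The Large Deviations Principle and the Form of the Rate Function}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi^1,\dots,\psi^d\in\mc T$. The function
$\theta\mapsto\Lambda(\sum_i\theta_i\psi^i)$ is a quadratic form. By Proposition
\ref{prop:mgf} and \ref{F1}, the vector $(m^N_T(\psi^i))_{i\le d}$ satisfies the LDP
with good rate function
$u\mapsto\sup_\theta\{\theta\cdot u-\Lambda(\sum_i\theta_i\psi^i)\}$. By Propositions
\ref{prop:tight} and \ref{prop:linear} and by \ref{F2}, so does
$(\ell_{\psi^i}(\hat Z^N))_{i\le d}$.

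Lemma \ref{lem:energy}, with $p=w$, $\mu=\nu$ and $G=0$, shows that the $\ell_\psi$
separate the points of $\mc X$. By \ref{F3}, $\hat Z^N$ satisfies the LDP on $\mc X$
with good rate function
\[
J(Z)=\sup_{\psi\in\mc T}\{\ell_\psi(Z)-\Lambda(\psi)\}.
\]
By \ref{F2}, so does $Z^N$.

We check that $J=I$ on $\mc X$. Let $\mc H=L^2(\Pi;\R^2)$ and
$v_\psi(x,y,s)=\psi'_s(x)\Sigma(x,y,\nu_s)$. By \eqref{eq:Dbar},
$\Lambda(\psi)=\frac12\|v_\psi\|_{\mc H}^2$. If $Q\in P^*(Z)$, then \eqref{eq:control}
gives
\[
\ell_\psi(Z)=\int v_\psi\cdot z\,dQ\le\Lambda(\psi)+\frac12\int|z|^2dQ .
\]
Hence $J\le I$. Conversely, suppose that $J(Z)<\infty$. Optimizing over scalar
multiples of $\psi$ gives $|\ell_\psi(Z)|\le\sqrt{2J(Z)}\,\|v_\psi\|_{\mc H}$. So
$v_\psi\mapsto\ell_\psi(Z)$ is a well defined bounded linear functional on a subspace
of $\mc H$. By the Riesz representation theorem, there is $h\in\mc H$ with
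$\frac12\|h\|_{\mc H}^2\le J(Z)$ and $\ell_\psi(Z)=(h,v_\psi)_{\mc H}$ for all $\psi$.
The measure $Q=\delta_{h(x,y,s)}(dz)\,\Pi(dx,dy,ds)$ then belongs to $P^*(Z)$, and
$I(Z)\le J(Z)$.

This proves the theorem for $r=w$. For $r>w$, apply the contraction principle
\cite[Theorem 4.2.1]{DZ} to the continuous inclusion
$\mc X\subset C([0,T];\mc S_{-r})$. It gives the LDP with the good rate function that
equals $I$ on $\mc X$ and $+\infty$ elsewhere.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

The MDP for \eqref{eq:system} rests on two estimates: the perturbed test function
expansion of Section \ref{sec:ergodic} and the deterministic stability bound of Lemma
\ref{lem:energy}. As in \cite[Theorem 3.2]{BS}, the existence and regularity of the
correctors are hypotheses of the theorem. Sufficient conditions on the coefficients are
given in \cite[Appendix C]{BS}.

We have not treated the regime in which $k\epsilon$ has a positive finite limit, which
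is raised in \cite[Remark 6.2]{BS}. The bound on $Z^N$ in Proposition \ref{prop:tight}
remains valid there, but $R^N$ need not vanish, and its limit would have to be
identified.

\begin{thebibliography}{99}

\bibitem{BC} F. Bechtold and F. Coppini, \emph{A law of large numbers for interacting
diffusions via a mild formulation}, arXiv:2005.05624.

\bibitem{BS} Z. W. Bezemek and K. Spiliopoulos, \emph{Moderate deviations for fully
coupled multiscale weakly interacting particle systems}, arXiv:2202.08403.

\bibitem{BS2} Z. W. Bezemek and K. Spiliopoulos, \emph{Rate of homogenization for
fully-coupled McKean--Vlasov SDEs}, arXiv:2202.07753.

\bibitem{BW} A. Budhiraja and R. Wu, \emph{Moderate deviation principles for weakly
interacting particle systems}, arXiv:1510.02187.

\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games
with Applications I}, Springer, 2018.

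\bibitem{DG} D. A. Dawson and J. G\"artner, \emph{Large deviations from the
McKean--Vlasov limit for weakly interacting diffusions}, Stochastics \textbf{20}
(1987), 247--308.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.

\bibitem{FK} J. Feng and T. G. Kurtz, \emph{Large Deviations for Stochastic Processes},
American Mathematical Society, 2006.

\bibitem{GZ} F. Gao and X. Zhao, \emph{Delta method in large deviations and moderate
deviations for estimators}, Ann. Statist. \textbf{39} (2011), 1211--1240.

\bibitem{GL} A. Guillin and R. Liptser, \emph{MDP for integral functionals of fast and
slow processes with averaging}, Stochastic Process. Appl. \textbf{115} (2005),
1187--1207.

\bibitem{KX} T. G. Kurtz and J. Xiong, \emph{A stochastic evolution equation arising
from the fluctuations of a class of interacting particle systems}, Commun. Math. Sci.
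\textbf{2} (2004), 325--358.

\bibitem{LS} R. Liptser and V. Spokoiny, \emph{Moderate deviations type evaluation for
integral functionals of diffusion processes}, Electron. J. Probab. \textbf{4} (1999).

\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, \emph{Martingale
approach to some limit theorems}, Duke Turbulence Conference, Duke Univ. Math. Ser.
III, 1977.

\bibitem{PV} E. Pardoux and A. Yu. Veretennikov, \emph{On the Poisson equation and
diffusion approximation. I}, Ann. Probab. \textbf{29} (2001), 1061--1085.

\bibitem{Pu} A. Puhalskii, \emph{The method of stochastic exponentials for large
deviations}, Stochastic Process. Appl. \textbf{54} (1994), 45--70.

\bibitem{Sh} A. Shapiro, \emph{On concepts of directional differentiability}, J. Optim.
Theory Appl. \textbf{66} (1990), 477--487.

\end{thebibliography}
\end{document}
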